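\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\He}{\mathbb{H}_n}
\newcommand{\Rn}{\mathbb{R}^d}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

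\begin{document}

\baselineskip=17pt

\title[The division problem for commuting operators]{The division problem on $\cS'(\Rn)$ for commuting linear vector fields and quadratic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-zero differential operator which is a polynomial in commuting real affine vector fields with real eigenvalues is surjective on $\cS'(\Rn)$. The same holds for polynomials in commuting symmetric operators of degree at most two in $x$ and $D$ whose Hamilton maps have real eigenvalues. For translations this is the division theorem of H\"ormander and {\L}ojasiewicz, and for dilations it is Vogt's theorem on Euler operators. For arbitrary eigenvalues we show that the range is closed, and we determine it, if the coefficients satisfy an arithmetic condition. The condition holds for algebraic and for almost all coefficients, and it cannot be omitted. As an application we obtain local solvability for a class of left-invariant operators of arbitrary order on the Heisenberg group.
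\end{abstract}

\maketitle

The Hadamard operators on $\cD'(\Rn)$, those continuous linear maps for which each monomial is an eigenvector, were determined by Vogt \cite{V1}. They turn out to be exactly the operators which commute with the group of dilations. The differential operators among them are the Euler operators $p(\theta)$, $\theta_j=x_j\partial_j$. Away from the coordinate hyperplanes, logarithmic coordinates make their coefficients constant. The real problem is to solve $p(\theta)u=f$ across the hyperplanes, where the action of the group degenerates. This was done by Doma\'nski and Langenbruch \cite{DL} for smooth functions and by Vogt \cite{V2}, who proved that every non-zero Euler operator is surjective on $\cS'(\Rn)$. With translations in place of dilations the same assertion is the division problem of L. Schwartz, solved by H\"ormander \cite{H} and {\L}ojasiewicz \cite{Lo}.

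The proofs of these two theorems have little in common. We show that both are cases of one theorem about commuting affine vector fields, in which no assumption on the orbits or on the polynomial is needed. Its natural setting is somewhat wider still.

Let $W$ be the algebra of differential operators with polynomial coefficients on $\Rn$, and $D_j=-i\partial_j$. By the degree of an element of $W$ we mean its total degree in $x$ and $D$. Let $\fh$ and $\fq$ be the real spaces of formally self-adjoint elements of degree $\le1$ and $\le2$, respectively. For $H\in\fq$ the map $w\mapsto i[H,w]$ acts on $\fh/\R\cong\R^{2d}$. This is the Hamilton map of $H$, and we call $H$ \emph{split} if its eigenvalues are real. A real vector field $X=(Ax+b)\cdot\partial$ gives the element $-i(X+\frac12\operatorname{tr}A)$ of $\fq$, which is split if and only if $A$ has real eigenvalues. Other split operators are $x_j$, $D_1^2+x_1$ and $D_1^2-x_1^2$. Rotations and harmonic oscillators are not split.

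We call a subfield $F\subset\C$ \emph{Diophantine} if it is algebraically closed, invariant under complex conjugation, and for any $c_1,\dots,c_l\in F$ there is $M$ such that
\begin{equation}\label{dio}
|c\cdot\nu|\ge(2+|\nu|)^{-M}\quad\text{for all }\nu\in\Z^l\text{ with }c\cdot\nu\ne0.
\end{equation}
The algebraic numbers form such a field, and almost every finite system of complex numbers lies in one (Proposition \ref{fields}). Theorems \ref{split} and \ref{general} together give:

\medskip
{\bf Main Theorem} {\it Let $H_1,\dots,H_r\in\fq$ commute, let $p$ be a complex polynomial and $L=p(H_1,\dots,H_r)$.

1. If all $H_j$ are split and $L\ne0$, then $L$ is surjective on $\cS'(\Rn)$ and maps $\cS(\Rn)$ isomorphically onto a closed subspace.

2. If the coefficients of $p$ and of the $H_j$ lie in a Diophantine field, then $L$ has closed range in $\cS(\Rn)$ and in $\cS'(\Rn)$. For $f\in\cS'(\Rn)$ the equation $Lu=f$ is solvable in $\cS'(\Rn)$ if and only if $\langle f,\vp\rangle=0$ for all $\vp\in\cS(\Rn)$ with $L^*\vp=0$.}
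\medskip

Thus, for instance, every non-zero polynomial in the three fields
$$x\partial_x+y\partial_y+z\partial_z,\qquad x\partial_y+y\partial_z,\qquad x\partial_z$$
is surjective on $\cS'(\R^3)$. The hypotheses are needed. Lewy's operator \cite{Le}, which is not even locally solvable, has the form $X+iY$ with two non-commuting affine fields whose matrices are nilpotent. Part 2 fails over every field which violates (\ref{dio}) (Example \ref{exL}), and $\cS'$ cannot be replaced by $\cD'$ in part 1 (Example \ref{exD}). We do not classify the individual non-split operators whose coefficients violate (\ref{dio}).

Besides \cite{H,Lo,V2}, the closest earlier work concerns local solvability in the case $r=1$, $\deg p=1$. See M\"uller \cite{M} and Treves \cite{T} for linear vector fields and quadratic symbols, and M\"uller and Ricci \cite{MR1,MR2} for the related second order operators on the Heisenberg group. These papers treat arbitrary real coefficients, so their results are not all contained in ours. In Section \ref{heis} we obtain local solvability on the Heisenberg group for all $r$ and polynomials of every degree.

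The proof rests on Bernstein's method of complex powers \cite{B}. Complex powers were used for invariant operators on nilpotent groups by Ra\"is \cite{R}. They usually yield a fundamental solution, which is much less than surjectivity on $\cS'$. We apply them to $L^*L$ and obtain an $L_2$-estimate, from which all other estimates follow by commutation relations. The dilations in the group cannot be handled in this way. We treat their generators as parameters. This leaves an unknown Euler operator in the estimate, which is then removed by an inequality of Malgrange \cite{Ma}. The results of \cite{H,Lo,V2} are not used.

We write $\cS=\cS(\Rn)$. The norm of $L_2$ is $\|\cdot\|$, its scalar product is extended to $\langle u,\vp\rangle$ for $u\in\cS'$, $\vp\in\cS$, and $w^*$ is the formal adjoint of $w\in W$. From now on a monomial is an operator $x^\alpha D^\beta$. The norms
$$\|\vp\|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha D^\beta\vp\|$$
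define the topology of $\cS$. We put $(\ad v)w=[v,w]$. Background on $\fq$ can be found in \cite{F}, and on the Weyl algebra $W$ in \cite{Bj}.

\section{Basic properties}

We need two facts about the Schr\"odinger and metaplectic representations (see \cite[Chapters 1 and 4]{F}).

First, every $H\in\fq$ is essentially self-adjoint on $\cS$, the operator $e^{iH}$ is an automorphism of $\cS$, and $e^{iH}we^{-iH}=e^{i\ad H}w$ for $w\in W$. Commuting elements $H_1,\dots,H_r$ generate a unitary group $e^{ig\cdot H}$, $g\in\R^r$. So they have a joint spectral measure $E$ on $\R^r$. If $f$ is a Borel function of polynomial growth and $\vp\in\cS$, then $f(H)\vp\in L_2$ is defined. For a polynomial $p$ the differential operator $p(H)$ maps this distribution to $(pf)(H)\vp$.

Second, every automorphism of the Lie algebra $(\fh,i[\cdot,\cdot])$ which fixes $1$ is the conjugation by a unitary operator which is an automorphism of $\cS$. We call this a \emph{canonical transformation}. The conclusions of the Main Theorem are invariant under such transformations.

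\begin{lemma}\label{null}
Let $H_1,\dots,H_r\in\fq$ be commuting and split, and let $p$ be a polynomial with $p(H)\ne0$. Then $E(\{p=0\})=0$.
\end{lemma}

\begin{proof}
The range of $E(\{p=0\})$ is the set of all $u\in L_2$ with $p(H)u=0$ in $\cS'$. One inclusion is clear. If $p(H)u=0$, then $\langle u,e^{ig\cdot H}\bar p(H)\vp\rangle=0$ for all $g$ and $\vp\in\cS$. Hence the measure $p\,d\langle Eu,\vp\rangle$ vanishes, and $E(\{p\ne0\})u=0$.

We use induction on $d$, the case $d=0$ being trivial. The Hamilton maps have a common real eigenvector. After a canonical transformation we have $i[H_j,x_1]=\lambda_jx_1+c_j$ with real $\lambda_j,c_j$.

Assume first that all $\lambda_j$ and $c_j$ vanish. Then the $H_j$ do not contain $D_1$. Setting $x_1=t$ we get commuting operators $H_j(t)$ on $\R^{d-1}$. They are split, because their Hamilton maps are induced by those of the $H_j$ on a subquotient of $\fh/\R$. Moreover $p(H(t))\ne0$ for all but finitely many $t$. Let $u\in L_2$ and $p(H)u=0$. Testing with products $\chi(x_1)\psi(x_2,\dots,x_d)$, with $\psi$ in a countable dense set, we find $p(H(t))u(t,\cdot)=0$ for almost all $t$. So $u=0$ by induction.

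In the remaining case, commutativity gives $\lambda_jc_k=\lambda_kc_j$. After an invertible real linear substitution of the $H_j$ and a translation of $x_1$ we may assume that $H_2,\dots,H_r$ commute with $x_1$ and that $i[H_1,x_1]$ is either $1$ or $x_1$. Put $t=x_1$ or $t=\log|x_1|$, accordingly. Conjugation by $e^{ig\cdot H}$ takes $t$ to $t+g_1$, and so
$$e^{-i\eta t}e^{ig\cdot H}e^{i\eta t}=e^{i\eta g_1}e^{ig\cdot H},\quad\eta\in\R.$$
Therefore the class of $E$-null sets is invariant under translations along the first axis. Let $\mu$ be a finite positive measure with the same null sets as $E$. If a Borel set $Z$ meets each parallel to the first axis in a finite set, then $\int\mu(Z+(\eta,0))\,d\eta=0$ by Fubini's theorem. Hence $Z$ is a null set.

Write $p=\sum_lp_l(\xi_2,\dots,\xi_r)\xi_1^l$ and choose $l$ with $p_l(H_2,\dots,H_r)\ne0$. Then $\{p_l=0\}$ is a null set by the first case, and $\{p=0,\,p_l\ne0\}$ is a set $Z$ as above.
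\end{proof}

Next we separate dilations, unipotent transformations and rotations. This is the classical Jordan decomposition, and we include the proof in order to keep track of the coefficients. Let $F\subset\C$ be an algebraically closed field, invariant under conjugation. The case $F=\C$ is admitted.

\begin{lemma}\label{jordan}
Let $H_1,\dots,H_r\in\fq$ commute and have coefficients in $F$. After a canonical transformation we have $H_j=A_j+N_j+K_j$, where these $3r$ elements of $\fq$ commute, have coefficients in $F$, and satisfy the following.

1. The maps $\ad N_j$ are locally nilpotent on $W$.

2. There is an integer $m\times d$ matrix $a$ of rank $m\ge0$ such that the operators
$$\Theta_\mu=-i\sum_{l=1}^da_{\mu l}\big(\theta_l+\tfrac12\big),\quad\mu=1,\dots,m,$$
commute with all $N_j$, and each $A_j$ is an $F$-linear combination of them.

3. A further canonical transformation takes each $K_j$ to $\frac12\sum_l\omega_{jl}(x_l^2+D_l^2-1)$ with $\omega_{jl}\in F\cap\R$. If the $H_j$ are split, then all $K_j$ vanish.
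\end{lemma}

\begin{proof}
We work over the real closed field $F\cap\R$ and its extension $F$. The derivation $i\ad H_j$ of $\fh$ is the sum of a semisimple map with real eigenvalues, a nilpotent map, and a semisimple map with imaginary eigenvalues, all three being polynomials in it. They annihilate $1$. They are again derivations, since the generalized eigenspaces satisfy $[\fh^z,\fh^{z'}]\subset\fh^{z+z'}$ and real and imaginary part are additive. Hence they come from elements $A_j,N_j,K_j\in\fq$, which are unique up to constants.

The commutator of any two of these elements is a constant. As $\ad A_j$ and $\ad K_j$ are diagonalizable on $W$, their ranges contain no non-zero constant. So $A_j$ and $K_j$ commute with all the others, and then $[N_j,N_k]=[H_j,H_k]=0$. A derivation which is nilpotent on $\fh$ is locally nilpotent on $W$, which gives 1.

The joint eigenspaces $\fh^\lambda$, $\fh^{\lambda'}$ of the $i\ad A_j$ commute unless $\lambda'=-\lambda$. We choose dual bases in $\fh^\lambda$ and $\fh^{-\lambda}$ for $\lambda\ne0$, and a symplectic basis of $\fh^0$ modulo constants. This defines a canonical transformation after which $A_j=-i\sum_l\lambda_{jl}(\theta_l+\frac12)$ up to a constant. The columns $\lambda_l$ of $(\lambda_{jl})$ generate a free abelian group. Let $\beta_1,\dots,\beta_m$ be a basis of it and $\lambda_l=\sum_\mu a_{\mu l}\beta_\mu$. Then $a$ has rank $m$ and $(A_1,\dots,A_r)=\sum_\mu\beta_\mu\Theta_\mu$. A monomial, and hence any element of $W$, commutes with all $A_j$ if and only if it commutes with all $\Theta_\mu$. This gives 2.

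On a complex joint eigenspace $\fh^{i\omega}$, $\omega\ne0$, of the $i\ad K_j$ the Hermitian form $[v,w^*]$ is non-degenerate, and $(\fh^{i\omega})^*=\fh^{-i\omega}$. We diagonalize this form for one $\omega$ from each pair $\pm\omega$. The real and imaginary parts of the basis vectors, suitably normalized, together with a symplectic basis for $\omega=0$, give the transformation in 3. Finally we put all constants into the $N_j$.
\end{proof}

\section{A functional equation}\label{fe}

In this section and the next we fix $F$, $\Theta=(\Theta_1,\dots,\Theta_m)$ and $N=(N_1,\dots,N_r)$ as in Lemma \ref{jordan}. Later the eigenvalues of the $K_j$ will occur as parameters, and we must control how the estimates depend on them. It is convenient to make them part of the field of coefficients. Let $\rho_n\ge2$ be a given sequence.

\begin{definition}
A \emph{moderate field} is a subfield $\F$ of the ring of germs at $n=\infty$ of complex sequences which contains the constant sequences from $F$, is invariant under conjugation, and each element of which is $O(\rho_n^M)$ for some $M$.
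\end{definition}

A non-zero $c\in\F$ then also satisfies $|c_n|\ge\rho_n^{-M}$ for some $M$ and large $n$. For part 1 of the Main Theorem only the field $\F=\C$ of constant sequences, with $\rho_n=2$, is needed.

We fix a moderate field $\F$ and denote by $W_\F$ the Weyl algebra over $\F$. An element $w\in W_\F$ defines operators $w_n\in W$ for large $n$. Each identity in $W_\F$ holds for all large $n$, and $w\ne0$ implies $w_n\ne0$ for all large $n$. We recall that Weyl algebras are Noetherian and have no zero divisors.

We give $x^\alpha D^\beta$ the \emph{weight} $a(\alpha-\beta)\in\Z^m$. For $w$ of weight $\lambda$ we have
\begin{equation}\label{weight}
\Theta_\mu w=w(\Theta_\mu-i\lambda_\mu).
\end{equation}
The elements of weight zero form a subalgebra $W^0_\F$. It contains the commutative algebra $\F[\Theta,N]$, and the $\Theta_\mu$ lie in its centre.

\begin{lemma}\label{ore}
Let $0\ne P\in\F[\Theta,N]$ and let $w$ be a monomial. Then there are $0\ne P'\in\F[\Theta,N]$ and $w'\in W_\F$ with $P'w=w'P$.
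\end{lemma}

\begin{proof}
Let $P=p(\Theta,N)$, let $\lambda$ be the weight of $w$, and $P_\lambda=p(\Theta+i\lambda,N)$. Applying a suitable product of the $\ad N_j$ to $w$ we get $v\ne0$ of weight $\lambda$ which commutes with all $N_j$. Then $P_\lambda v=vP\ne0$, so $P_\lambda\ne0$.

Let $R_u$ denote right multiplication by $u$. On the elements of weight $\lambda$, left multiplication by $P_\lambda$ is $p(R_\Theta,R_N+\ad N)$, by (\ref{weight}). All maps occurring here commute. So this is $R_P+T$, where $T$ is locally nilpotent and commutes with $R_P$. If $T^kw=0$, then $P_\lambda^kw=\sum_{l<k}\binom kl(T^lw)P^{k-l}\in W_\F P$.
\end{proof}

The same computation shows the following. Assume that $w$ is annihilated by every product of more than $\nu$ of the maps $\ad N_j$. Then $(\ad Q)^{\nu+1}w=0$ if $Q$ is a polynomial in $N$, and also if $Q$ is a polynomial in $\Theta,N$ and $w$ has weight zero. We call such a number $\nu$ \emph{admissible} for $w$. Every large $\nu$ is admissible.

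We shall use Bernstein's finiteness theorem (\cite{B}, see \cite[Chapter 1, \S5]{Bj}) in the following form. \emph{Let $\cM$ be a module over the Weyl algebra in $k$ variables over a field of characteristic zero. Suppose that $\cM$ is the increasing union of subspaces $\Gamma_j$, that the $2k$ generators map $\Gamma_j$ into $\Gamma_{j+1}$, and that $\dim\Gamma_j=O(j^k)$. Then $\cM$ has finite length.} A bimodule over the Weyl algebra in $d$ variables is such a module with $k=2d$.

\begin{theorem}\label{bern}
Let $0\ne Q\in\F[\Theta,N]$. Then there are a non-zero polynomial $b\in\F[s,\tau_1,\dots,\tau_m]$, finitely many $U_k(s)\in W^0_\F[s]$, and monomials $V_k$ of weight zero, such that for all large $\nu$
\begin{equation}\label{formal}
b(s,\Theta)\,Q^\nu=\sum_kU_k(s)\sum_{l=0}^\nu\binom{s+1}l\,(\ad Q)^l(V_k)\,Q^{\nu+1-l}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\K=\F(s,\tau_1,\dots,\tau_m)$ be the field of rational functions. We write $Q$ as a polynomial in $\Theta,N$ and replace $\Theta$ by $\tau$. The result is an element $q\in\K[N]\subset W_\K$. The substitution $\tau\mapsto\Theta$ is a ring homomorphism $W_\F^0[s,\tau]\to W^0_\F[s]$ which takes $q$ to $Q$. In particular $q\ne0$.

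In the skew field of fractions of $W_\K$ we put $B=\bigcup_lW_\K q^{-l}$ and $\sigma(u)=quq^{-1}$. The map $\sigma-1:u\mapsto[q,u]q^{-1}$ is locally nilpotent on $B$. So $\sigma$ is bijective on $B$, and it follows that $B$ is a ring. It is graded by weight. As in Mathieu's twisted localization \cite{Mat} we define for $t\in\K$
$$\sigma^t(u)=\sum_{l\ge0}\binom tl(\ad q)^l(u)\,q^{-l}.$$
The relations $\sigma^t(uv)=\sigma^t(u)\sigma^t(v)$ and $\sigma^t\sigma^{t'}(u)=\sigma^{t+t'}(u)$ are polynomial in $t,t'$ and hold for integers. Hence the $\sigma^t$ form a group of automorphisms of $B$. They preserve weights.

For $\lambda\in\Z^m$ let $J_\lambda$ be the left ideal of $B$ generated by the elements $\Theta_\mu-\tau_\mu+i\lambda_\mu$. By (\ref{weight}), $J_\lambda w\subset J_{\lambda-\kappa}$ if $w\in B$ has weight $\kappa$. We put
$$\cM=\bigoplus_{\lambda\in\Z^m}B/J_\lambda$$
and write $[u]_\lambda$ for the class of $u$ in $B/J_\lambda$. Then $\cM$ is a $W_\K$-bimodule under
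$$w\cdot[u]_\lambda=[wu]_\lambda,\qquad[u]_\lambda\cdot w=[u\,\sigma^s(w)]_{\lambda-\kappa}\quad(w\text{ of weight }\kappa).$$

We claim that $\cM$ has finite length. Let $e\ge1$ be admissible for all generators $x_l,D_l$, and choose an integer $c\ge1+e\deg q$ with $c\ge|a_{\mu l}|$ for all $\mu,l$. We set
$$\Gamma_j=\operatorname{span}_\K\{[wq^{-ej}]_\lambda\,:\,w\in W_\K,\ \deg w\le cj,\ |\lambda|_\infty\le cj\}.$$
These spaces increase and exhaust $\cM$. For a generator $y$ we have $y\cdot\Gamma_j\subset\Gamma_{j+1}$, and $\Gamma_j\cdot y\subset\Gamma_{j+1}$ follows from
$$wq^{-ej}\sigma^s(y)=w\,\sigma^{s-ej}(y)\,q^{-ej}=\sum_{l=0}^e\binom{s-ej}l\,w\,(\ad q)^l(y)\,q^{e-l}\,q^{-e(j+1)}.$$
A monomial of degree $\le cj$ can be written as $x^{\gamma^+}D^{\gamma^-}g(\theta)$. Here $\gamma^\pm$ are the positive and negative parts of some $\gamma\in\Z^d$ with $|\gamma|_\infty\le cj$, and $\deg g\le cj$. Modulo $J_\lambda$ the variables $\theta_1,\dots,\theta_d$ in $g$ are subject to $m$ independent affine relations, so $g$ may be replaced by a polynomial of degree $\le cj$ in $d-m$ of them. Since $J_\lambda q^{-1}\subset J_\lambda$, counting the possible $\lambda$, $\gamma$ and $g$ yields
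$$\dim\Gamma_j\le(2cj+1)^m(2cj+1)^d(cj+1)^{d-m}=O(j^{2d}).$$
This proves the claim.

The sub-bimodules generated by the elements $[q^j]_0$ decrease with $j$. So for some $j$ we have $[q^j]_0=\sum_kU_k\cdot[q^{j+1}]_0\cdot V_k$ with $U_k\in W_\K$ and monomials $V_k$. Only the $V_k$ of weight zero contribute to $B/J_0$, and we discard the others. As $J_0$ is graded, we may then replace each $U_k$ by its component of weight zero. Now
$$q^j-\sum_kU_k\,\sigma^{s+j+1}(V_k)\,q^{j+1}\in J_0.$$
We multiply on the right by $q^{-j}$ and apply the automorphism $s\mapsto s-j$ of $\K$. With new $U_k$, and with $C_\mu\in B$ of weight zero, we obtain
$$1-\sum_kU_k\,\sigma^{s+1}(V_k)\,q=\sum_\mu C_\mu(\Theta_\mu-\tau_\mu).$$
Multiplication on the right by a high power $q^\nu$ removes all negative powers of $q$. Multiplication by a common denominator $b(s,\tau)$ then gives an identity in $W^0_\F[s,\tau]$. Substituting $\tau\mapsto\Theta$ we get (\ref{formal}) for one large $\nu$, and hence for all larger ones.
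\end{proof}

To give (\ref{formal}) an analytic meaning we use the joint spectral measure of $(\Theta,N)$ on $\R^{m+r}$. In the next lemma all coefficients are complex numbers.

\begin{lemma}\label{powers}
Let $q\ge0$ be a polynomial on $\R^{m+r}$ with $Q=q(\Theta,N)\ne0$, and put $Q^s=q^s(\Theta,N)$ for $\re s>0$. Let $V\in W$ have weight zero and let $\nu$ be admissible for $V$. Then for $\re s>\nu$ and $\vp\in\cS$
$$Q^sV\vp=\sum_{l=0}^\nu\binom sl(\ad Q)^l(V)\,Q^{s-l}\vp\quad\text{in }\cS'.$$
\end{lemma}

\begin{proof}
Put $G=(\Theta,N)$. Since $V$ commutes with $\Theta$, there are $V_\beta\in W$ with
$$e^{ig\cdot G}V\vp=\sum_{|\beta|\le\nu}(ig)^\beta V_\beta\,e^{ig\cdot G}\vp,\quad g\in\R^{m+r}.$$
By Fourier inversion, for $f\in\cS(\R^{m+r})$,
$$f(G)V\vp=\sum_{|\beta|\le\nu}V_\beta\,(\partial^\beta f)(G)\vp.$$
By cutting off, regularizing and dominated convergence this extends to all $f\in C^\nu$ whose derivatives up to order $\nu$ have polynomial growth. We take $f=q^s$. Each $\partial^\beta q^s$ is the product of $q^{s-\nu}$ and a polynomial in $s$ and the variables of $\R^{m+r}$. Hence $Q^sV\vp=R(s)Q^{s-\nu}\vp$ with some $R(s)\in W[s]$ independent of $\vp$. For integers $s>\nu$ this says that, in $W$,
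$$R(s)Q^{s-\nu}=Q^sV=\sum_{l\le\nu}\binom sl(\ad Q)^l(V)\,Q^{s-l}.$$
We cancel $Q^{s-\nu}$ and find $R(s)=\sum_{l\le\nu}\binom sl(\ad Q)^l(V)Q^{\nu-l}$ for infinitely many $s$, hence for all $s$.
\end{proof}

\section{The split case}

\begin{notation}
For $w,P\in W_\F$ we write $w\prec P$ if there is $M$ such that
$$\|w_n\vp\|\le\rho_n^M\|P_n\vp\|_M\quad\text{for all large }n\text{ and all }\vp\in\cS.$$
\end{notation}

For any $v\in W_\F$, the relation $w\prec P$ implies $wv\prec Pv$, and $w\prec vP$ implies $w\prec P$. Our aim is to show that $w\prec P$ for all $w$ whenever $0\ne P\in\F[\Theta,N]$. The functional equation gives this for one Euler operator $w$.

\begin{proposition}\label{one}
For $0\ne P\in\F[\Theta,N]$ there is $0\ne h\in\F[\tau]$ with $h(\Theta)\prec P$.
\end{proposition}

\begin{proof}
Let $P=p(\Theta,N)$, $q=\bar pp$ and $Q=P^*P=q(\Theta,N)$. We take $b,U_k,V_k$ from Theorem \ref{bern}, with $\nu$ admissible for all $V_k$, and write
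$$c(s,\tau):=b(s,\tau)\,b(s+1,\tau)=(s+1)^e\,c_1(s,\tau),\qquad h(\tau):=c_1(-1,\tau)\ne0.$$
We now fix a large $n$ and omit it from the notation.

Let $\vp\in\cS$ and $\re s>\nu$. We apply (\ref{formal}) to the distribution $Q^{s-\nu}\vp$. By Lemma \ref{powers} we obtain
$$b(s,\Theta)Q^s\vp=\sum_kU_k(s)\,Q^{s+1}V_k\vp.$$
As $\Theta$ commutes with the $U_k(s)$, we may iterate:
$$c(s,\Theta)Q^s\vp=\sum_{k,l}U_k(s)U_l(s+1)\,Q^{s+2}V_lV_k\vp.$$
We replace $\vp$ by $P\vp$ and test with $P\psi$, where $\psi=h(\Theta)\vp$. This gives
\begin{equation}\label{key}
(s+1)^e\,\langle Q^{s+1}c_1(s,\Theta)\vp,\psi\rangle=\Phi(s),
\end{equation}
where
$$\Phi(s)=\sum_{k,l}\big\langle Q^{s+2}V_lV_kP\vp,\ (U_k(s)U_l(s+1))^*h(\Theta)P\vp\big\rangle.$$
The function $\Phi$ is holomorphic for $\re s>-2$, and the left side of (\ref{key}) is holomorphic for $\re s>-1$. So (\ref{key}) holds for $\re s>-1$. By Lemma \ref{null}, $\{q=0\}$ is a null set for the spectral measure. Dominated convergence therefore shows that
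$$\lim_{s\downarrow-1}\,(s+1)^{-e}\Phi(s)=\|h(\Theta)\vp\|^2.$$
In particular $(s+1)^{-e}\Phi(s)$ has no pole at $-1$, and by the maximum principle
$$\|h(\Theta)\vp\|^2\le2^e\max_{|s+1|=1/2}|\Phi(s)|.$$
On this circle $\|Q^{s+2}\chi\|\le\|\chi\|+\|Q^2\chi\|$ for $\chi\in\cS$. The other operators applied to $P\vp$ in $\Phi$ come from $W_\F[s]$. Hence the right side is at most $\rho^{2M}\|P\vp\|_M^2$, with $M$ independent of $n$ and $\vp$.
\end{proof}

We have no control of the degree of $h$. It is therefore essential that in the next lemma the norm on the right does not depend on the degree. Let $[h]$ denote the largest modulus of a coefficient of the principal part of $h$.

\begin{lemma}\label{euler}
For every $e$ there is $C$ such that
$$[h]\,\|\vp\|\le C\,\|h(\theta)\vp\|_{2d}$$
for all $\vp\in\cS$ and all complex polynomials $h\ne0$ in $d$ variables of degree $\le e$.
\end{lemma}

\begin{proof}
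We recall Malgrange's inequality. Let $g$ be a polynomial of degree $\le e$ whose largest coefficient has modulus $1$, and let $f$ be holomorphic near the ball $\Delta=\{\zeta\in\C^d:|\zeta|\le1/4\}$. Then $|f(0)|^2\le C\int_\Delta|gf|^2$, with $C$ depending only on $e$ and $d$. Indeed, $g$ has no zero on some circle $\{t\zeta_0:|t|=1\}$ with $|\zeta_0|\le1/8$. By compactness of the set of all such $g$, the circle can be chosen so that $|g|$ has a uniform positive lower bound on it. The maximum principle for $f$ and the mean value inequality for $gf$ give the assertion.

For $\re z_j>0$ we put $\tilde\vp(z)=\int_{(0,\infty)^d}\vp(x)\prod_jx_j^{z_j-1}dx$. If $\psi=h(\theta)\vp$, then $\tilde\psi(z)=h(-z)\tilde\vp(z)$. The principal part of a polynomial is invariant under translation, so for $\re z_j=1/2$
$$[h]^2|\tilde\vp(z)|^2\le C\int_\Delta|\tilde\psi(z+\zeta)|^2\,d\zeta.$$
We integrate over the imaginary part of $z$ and use Plancherel's formula. Adding the same estimates for the other quadrants we obtain
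$$[h]^2\|\vp\|^2\le C\int|\psi(x)|^2\prod_j\big(|x_j|^{-1/2}+|x_j|^{1/2}\big)\,dx.$$
By Sobolev's inequality $|\psi(x)|\le C\|\psi\|_{2d}\prod_j(1+|x_j|)^{-1}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{estimate}
If $0\ne P\in\F[\Theta,N]$, then $w\prec P$ for every monomial $w$.
\end{theorem}

\begin{proof}
For a monomial $w$ of weight $\lambda$ let $P'w=w'P$ as in Lemma \ref{ore}. By Proposition \ref{one} there is $h'\ne0$ with $h'(\Theta)\prec P'$. We put $h_w(\tau)=h'(\tau-i\lambda)$ and get
$$w\,h_w(\Theta)=h'(\Theta)\,w\prec P'w=w'P.$$
Hence $w\,h_w(\Theta)\prec P$. Let $h$ be the product of the $h_w$ over the finitely many monomials of degree $\le2d$. Since polynomials in $\Theta$ commute with $P$, we have $w\,h(\Theta)\prec P$ for all these $w$. That is,
$$\|h_n(\Theta)\vp\|_{2d}\le\rho_n^M\|P_n\vp\|_M$$
for some $M$ and large $n$. Because $a$ has rank $m$, the operator $h(\Theta)$ is a non-zero polynomial in $\theta$ over $\F$. Its non-zero coefficients are bounded below in modulus by a power of $\rho_n$. So Lemma \ref{euler} gives $1\prec P$.

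This has now been shown for every non-zero element of $\F[\Theta,N]$. For an arbitrary monomial $w$ we apply it to $P'$. From $1\prec P'$ we get $w\prec P'w=w'P$, and so $w\prec P$.
\end{proof}

We arrive at the first part of the Main Theorem.

\begin{theorem}\label{split}
Let $H_1,\dots,H_r\in\fq$ be commuting and split, and $L=p(H)\ne0$. Then for every $k$ there are $C$ and $M$ such that $\|\vp\|_k\le C\|L\vp\|_M$ for all $\vp\in\cS$. Moreover $L\cS'=\cS'$.
\end{theorem}

\begin{proof}
By Lemma \ref{jordan} with $F=\C$ we may assume that $L\in\C[\Theta,N]$. The estimate is Theorem \ref{estimate} for $\F=\C$. It holds also for $L^*=\bar p(H)$. So for $f\in\cS'$ the antilinear form $L^*\vp\mapsto\langle f,\vp\rangle$ is well defined and continuous on $L^*\cS$. Any Hahn--Banach extension $u$ satisfies $Lu=f$.
\end{proof}

\section{Non-real eigenvalues}

Now let $H_1,\dots,H_r$ be arbitrary commuting elements of $\fq$ and $L=p(H)$. We assume that all coefficients lie in a Diophantine field $F$, and we use the decomposition of Lemma \ref{jordan}.

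The Hermite functions, transported by the transformation in part 3 of that lemma, form an orthonormal basis $e_\alpha$, $\alpha\in\N_0^d$, with $K_je_\alpha=(\omega\alpha)_je_\alpha$. The norms $\|e_\alpha\|_k$ grow polynomially in $\alpha$. Expansion in this basis identifies $\cS$ and $\cS'$ with the spaces of rapidly decreasing and of slowly increasing sequences. We set
$$P_\alpha=p(A+N+\omega\alpha)\in F[\Theta,N],\qquad\Pi u=\sum_{P_\alpha\ne0}\langle u,e_\alpha\rangle\,e_\alpha.$$
Then $\Pi$ is a continuous projection in $\cS$ and in $\cS'$. Note that $P_\alpha=0$ is a finite system of polynomial equations for $\alpha$.

\begin{lemma}\label{uniform}
For every $k$ there is $M$ such that $\|\vp\|_k\le(2+|\alpha|)^M\|P_\alpha\vp\|_M$ for all $\vp\in\cS$ and all $\alpha$ with $P_\alpha\ne0$.
\end{lemma}

\begin{proof}
Otherwise there are $\alpha_n$ with $P_{\alpha_n}\ne0$ for which the inequality fails with $M=M_n\to\infty$. Consider the ideal
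$$I=\{f\in F[z_1,\dots,z_d]\,:\,f(\alpha_n)=0\text{ for all large }n\}.$$
The polynomial ring is Noetherian. So, after passing to a subsequence, we may assume that no further subsequence enlarges $I$. Then $g\notin I$ implies $g(\alpha_n)\ne0$ for all large $n$. Hence the germs of the sequences $f(\alpha_n)/g(\alpha_n)$, $g\notin I$, form a field $\F$.

We put $\rho_n=2+|\alpha_n|$. The number $g(\alpha_n)$ is a linear combination of the coefficients of $g$ with integers of modulus at most $\rho_n^{\deg g}$. By (\ref{dio}) its modulus is bounded below by a power of $\rho_n$, and so $\F$ is moderate. The sequence $(P_{\alpha_n})$ is a non-zero element of $\F[\Theta,N]$, and Theorem \ref{estimate} contradicts the choice of the $\alpha_n$.
\end{proof}

\begin{theorem}\label{general}
For every $k$ there are $C$ and $M$ such that $\|\Pi\vp\|_k\le C\|L\vp\|_M$ for all $\vp\in\cS$. The space $L\cS$ is closed, the kernels of $L$ and $L^*$ in $\cS$ both equal $(1-\Pi)\cS$, and $L\cS'=\Pi\cS'$. In particular, $L$ is surjective on $\cS'$ if and only if $P_\alpha\ne0$ for all $\alpha\in\N_0^d$.
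\end{theorem}

\begin{proof}
For $\kappa\in\omega\N_0^d$ let $\Pi_\kappa\vp=\sum_{\omega\alpha=\kappa}\langle\vp,e_\alpha\rangle e_\alpha$. This is the projection onto a joint eigenspace of the $K_j$. Since $A$ and $N$ commute with the $K_j$, we have
$$\Pi_\kappa L\vp=L\Pi_\kappa\vp=P_\alpha\Pi_\kappa\vp\quad\text{if }\omega\alpha=\kappa.$$
So $L=L\Pi=\Pi L$. Assume that $P_\alpha\ne0$ for $\omega\alpha=\kappa$. We apply Lemma \ref{uniform} to $\Pi_\kappa\vp$, using such an $\alpha$ of minimal length, and obtain
$$\|\Pi_\kappa\vp\|_k\le\sum_{\omega\alpha=\kappa}(2+|\alpha|)^M\,|\langle L\vp,e_\alpha\rangle|\,\|e_\alpha\|_M.$$
The sum of the right sides over $\kappa$ is a continuous seminorm of $L\vp$. This proves the estimate, and with it the assertions on range and kernel of $L$ in $\cS$.

To $L^*$ belong the operators $P_\alpha^*$, and hence the same projection $\Pi$. If $f=\Pi f\in\cS'$, then $|\langle f,\vp\rangle|=|\langle f,\Pi\vp\rangle|\le C\|L^*\vp\|_M$. The Hahn--Banach theorem gives $f\in L\cS'$. The converse inclusion follows from $L=\Pi L$.
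\end{proof}

The Main Theorem is now proved. That its second part applies to most operators follows from classical arguments of Liouville and Borel.

\begin{proposition}\label{fields}
The field of algebraic numbers is Diophantine. For almost every $t\in\R^k$ the algebraic closure of $\Q(t_1,\dots,t_k)$ in $\C$ is Diophantine.
\end{proposition}

\begin{proof}
Let $f\ne0$ be an integer polynomial of degree $\le e$ in $k$ variables. Within a fixed cube the set $\{|f|<\eps\}$ has measure at most $C\eps^\gamma$, where $C,\gamma>0$ do not depend on $f$. The number of such $f$ of height $\le T$ grows polynomially in $T$. By the Borel--Cantelli lemma almost every $t$ has the following property: for each $e$ there is $M$ with $|f(t)|\ge(2+\operatorname{height}f)^{-M}$ for all these $f$. For $k=0$ this property is trivial.

Let $t$ have this property and let $c_1,\dots,c_l$ be algebraic over $\Q(t)$. The norm of $c\cdot\nu$ from $\Q(t,c)$ to $\Q(t)$ has the form $f(t,\nu)/g(t)$ with fixed integer polynomials $f,g$. If it is not zero, its modulus is therefore bounded below by a power of $2+|\nu|$. The other conjugates of $c\cdot\nu$ are $O(|\nu|)$, and (\ref{dio}) follows. The fields are invariant under conjugation since $t$ is real.
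\end{proof}

Without (\ref{dio}) one meets the small denominators known from vector fields on the torus (cf. \cite{GW}).

\begin{example}\label{exL}
Assume that $c\in\C^l$ violates (\ref{dio}) for every $M$. On $\R^{2l}$ let $H_j=x_{2j-1}D_{2j}-x_{2j}D_{2j-1}$ and $L=\sum_jc_jH_j$. For $\nu\in\Z^l$ let $\vp_\nu$ be the $L_2$-normalized multiple of $e^{-|x|^2/2}\prod_j(x_{2j-1}\pm ix_{2j})^{|\nu_j|}$, with the sign of $\nu_j$. The norms $\|\vp_\nu\|_k$ grow polynomially in $\nu$, and $L\vp_\nu=(c\cdot\nu)\vp_\nu$. So $L\vp_\nu\to0$ in $\cS$ along a sequence with $c\cdot\nu\ne0$. These $\vp_\nu$ are unit vectors orthogonal to the kernel of $L$. By the open mapping theorem, $L\cS$ is not closed.
\end{example}

\section{Linear vector fields and operators of Hadamard type}

We call $L$ locally solvable at $0$ if $\cD(\Omega)\subset L\cD'(\Omega)$ for some open neighbourhood $\Omega$ of $0$.

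\begin{theorem}\label{vf}
Let $X_j=(B_jx+b_j)\cdot\partial$, $j=1,\dots,r$, be commuting real vector fields and $L=p(X_1,\dots,X_r)$.

1. If the matrices $B_j$ have real eigenvalues and $L\ne0$, then $L\cS'=\cS'$.

2. If all $b_j$ vanish and the coefficients of $p$ and of the $B_j$ lie in a Diophantine field, then the following are equivalent:
\begin{itemize}
\item[(a)] $L\cS'=\cS'$.
\item[(b)] $L$ is locally solvable at $0$.
\item[(c)] $L^*$ is injective on $\cD(\Rn)$.
\end{itemize}
\end{theorem}

\begin{proof}
$L$ is a polynomial in the operators $H_j=-i(X_j+\frac12\operatorname{tr}B_j)$. So 1. is a case of Theorem \ref{split}. In 2. it is clear that (a) implies (b).

(b) $\Rightarrow$ (c): Let $\vp\in\cD(\Rn)$ and $L^*\vp=0$. As $L^*$ commutes with $x\mapsto tx$, we may assume that $\vp\in\cD(\Omega)$. Solving $Lu=\vp$ on $\Omega$ we get $\|\vp\|^2=\langle u,L^*\vp\rangle=0$.

(c) $\Rightarrow$ (a): If (a) fails, then by Theorem \ref{general} the operator $L^*$ vanishes on a non-zero joint eigenspace of the $K_j$ in $\cS$. By uniqueness of the Jordan decomposition, $iK_j$ is, in the original coordinates and up to an additive constant, the linear vector field given by the semisimple part of $B_j$ with imaginary eigenvalues. The flows of these commuting fields preserve a Euclidean norm. Multiplying a joint eigenfunction by a suitable cut-off function of this norm, we get a non-zero test function in the kernel of $L^*$.
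\end{proof}

Dilations are the multiplications by invertible elements for the coordinatewise product on $\Rn$. We can now say for which products the theorem of \cite{V2} remains true.

\begin{corollary}
Let $\Rn$ be given the structure of a commutative associative real algebra with unit. The following are equivalent:

1. Every non-zero differential operator with smooth coefficients which commutes with all maps $\vp(x)\mapsto\vp(ax)$, $a$ invertible, maps $\cS'$ onto $\cS'$.

2. All multiplications $x\mapsto bx$ have only real eigenvalues.
\end{corollary}

\begin{proof}
The invertible elements form a commutative Lie group which is open and dense in $\Rn$. Its invariant vector fields are $X_b=(bx)\cdot\partial$. So an operator as in 1. is a polynomial in the $X_b$ on this group, and by continuity everywhere. Hence 2. implies 1., by Theorem \ref{vf}.

If a multiplication has a non-real eigenvalue, then its semisimple part with imaginary eigenvalues is a non-zero real polynomial in it, hence the multiplication by some $b\ne0$. The field $X_b=-X_b^*$ annihilates a Gaussian and is not surjective.
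\end{proof}

Global solvability without a growth condition may fail even for one field and smooth data.

\begin{example}\label{exD}
Let $X=x\partial_y+y\partial_z$ on $\R^3$. It annihilates $x$ and $y^2-2xz$. For $\eps=1/n$ put $\vp_n=g_1(x)\,g_2(y^2-2xz)\,g_3(y)$. Here the $g_j\ge0$ are non-zero test functions with supports in $[\eps,2\eps]$, $[1-\eps,1+\eps]$ and $[-1-\eps,1+\eps]$, respectively, with $g_2(1)>0$ and $g_3=1$ on $[-1,1]$. All $X\vp_n$ have support in $[-2,2]^3$, while $\vp_n>0$ at some point with $z\le-n/4$. So there is a smooth $f\ge0$ with $\int f\vp_n>n\|X\vp_n\|_{C^n}$ for all $n$. A solution $u\in\cD'(\R^3)$ of $Xu=f$ could not have finite order near $[-2,2]^3$. Hence there is none.
\end{example}

\section{Operators on the Heisenberg group}\label{heis}

Let $\He=\R^n\times\R^n\times\R$ with the product
$$(u,v,t)(u',v',t')=\big(u+u',\,v+v',\,t+t'+\tfrac12(u\cdot v'-v\cdot u')\big),$$
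and let $X_j,Y_j$ and $T=\partial_t$ be the standard left-invariant fields. For $\eps=\pm1$ and $\mu>0$ the Schr\"odinger representation
$$\pi(u,v,t)f(x)=e^{i\eps(\mu^2t+\mu v\cdot x+\mu^2u\cdot v/2)}f(x+\mu u)$$
takes them to $i\mu D_j$, $i\eps\mu x_j$ and $i\eps\mu^2$.

We consider commuting operators $Z_1,\dots,Z_r$. Each $Z_j$ is either $i$ times a real linear combination of the $X_k,Y_k$, in which case we put $e_j=1$, or a real symmetric quadratic expression in them, in which case $e_j=2$. Then $\pi$ takes $Z_j$ to $\mu^{e_j}H_j^\eps$, where the $H_j^\eps$ are commuting elements of $\fq$ on $\R^n$. We call $Z_j$ split if $H_j^{+1}$, and hence also $H_j^{-1}$, is split. The operators of \cite{MR1,MR2} are those of the form $Z_1+cT$ with $e_1=2$.

\begin{theorem}
Let $L=p(Z_1,\dots,Z_r,T)$. Assume either that all $Z_j$ are split and $L\ne0$, or that all coefficients lie in a Diophantine field and $L$ is injective on $\cS(\He)$. Then for every bounded open $\Omega\subset\He$ and $f\in L_2(\Omega)$ there is $u\in\cD'(\Omega)$ with $Lu=f$.
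\end{theorem}

\begin{proof}
For $\vp\in\cS(\He)$ let $\hat\vp$ be the Fourier transform in $(v,t)$. The operator $\int\vp(g)\pi(g)^{-1}dg$ has the kernel
$$G_\eps\vp(\mu,x,y)=\mu^{-n}\,\hat\vp\Big(\frac{x-y}\mu,\ \eps\mu\,\frac{x+y}2,\ \eps\mu^2\Big).$$
For $\mu>0$ we have $G_\eps L\vp=L_\eps G_\eps\vp$, where
$$L_\eps=p(\mu^{e_1}H_1^\eps,\dots,\mu^{e_r}H_r^\eps,i\eps\mu^2).$$
We regard $L_\eps$ as an operator on $\R^{2n+1}$, with variables $(\mu,x,y)$. As such it is a polynomial in the commuting elements $H_1^\eps,\dots,H_r^\eps,\mu$ of $\fq$.

We claim that $L_\eps$ is injective on $\cS(\R^{2n+1})$. In the split case it suffices to see that $L_\eps\ne0$. Otherwise the partial Fourier transform of $L$ in $t$, which is polynomial in the dual variable, would vanish on a half-line, and $L=0$. In the other case a non-zero kernel contains a joint eigenspace of the $K_j$, by Theorem \ref{general}. These operators act only on $x$. So the kernel contains a non-zero function with support in $1\le\mu\le2$. This function is $G_\eps\vp$ for some $\vp\in\cS(\He)$ with $G_{-\eps}\vp=0$. Then $L\vp=0$, contrary to the assumption.

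By Theorems \ref{split} and \ref{general} there is now $k$ with $\|\psi\|_{n+1}\le C\|L_\eps\psi\|_k$ on $\cS(\R^{2n+1})$. By density this holds for all $\psi$ with $\|\psi\|_l<\infty$, where $l=k+\deg L_\eps$. We extend $\mu^{2M}G_\eps\vp$ by zero to $\mu\le0$. The formula for $G_\eps\vp$ shows that for large $M$, depending only on $l$ and $n$, the expression $\|\mu^{2M}G_\eps\vp\|_l$ is a continuous seminorm on $\cS(\He)$. By Plancherel's formula
\begin{align*}
\|T^M\vp\|^2&=c\sum_\eps\int_{\mu>0}|\mu^{2M}G_\eps\vp|^2\,\mu^{2n+1}\,d\mu\,dx\,dy\\
&\le C\sum_\eps\|\mu^{2M}G_\eps L\vp\|_k^2\le C'\|L\vp\|_{k'}^2
\end{align*}
for some $k'$. For $\vp\in\cD(\Omega)$ we have $\|\vp\|\le C_\Omega\|T^M\vp\|$, and so $\|\vp\|\le C\|L\vp\|_{k'}$.

The operator $L^*=\bar p(Z,-T)$ commutes with $L$. Hence $\|L^*\vp\|=\|L\vp\|$, and $L^*$ satisfies the same hypotheses. The estimate for $L^*$ and the Hahn--Banach theorem give the solution.
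\end{proof}

\textsc{Remark:} Corwin and Rothschild \cite{CR} proved that a left-invariant operator which is homogeneous under the dilations of $\He$ is not locally solvable if its adjoint has a non-trivial kernel in $\cS(\He)$. So a homogeneous $L$ as above, with coefficients in a Diophantine field, is locally solvable if and only if it is injective on $\cS(\He)$.

\end{document}
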